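\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Int}{\mathrm{Int}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CMon}{CMon}
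\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{Tangent categories of operadic algebras via $\Gamma$-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Harpaz, Nuiten and Prasma identifies the tangent category at an algebra $A$ over an enriched operad with the tangent category at $A$ in operadic $A$-modules, without assuming that the ambient model category is stable. In this paper we give a short proof. The $\Gamma$-object formed by the finite copowers of a free algebra is a left Kan extension along the inert maps, so a map from it to a commutative monoid is determined by the unary operations. The argument needs no differentiability, properness or fibrancy, and it shows that the comparison already holds for commutative monoid objects.
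\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To linearize a homotopy theory at an object $A$, one passes to spectrum objects over $A$. These form the \textbf{tangent category} at $A$, in which Quillen cohomology takes its coefficients. For algebraic structures one expects the coefficients to be modules of some kind. Results of this type were proved by Schwede~\cite{Sch97}, Basterra--Mandell~\cite{BM05} and Lurie~\cite[\S 7.3]{Lur17}, who treats algebras in a stable $\infty$-category.

Harpaz, Nuiten and Prasma~\cite{HNP19a} found the statement which survives when the ambient category is not stable and the operad is enriched: algebras and modules have the same tangent category. Our purpose is to give a simpler proof of their theorem. We obtain it in the following form, where $\N_{A//A}$ denotes the category of objects of $\N$ over and under $A$.

\begin{thm}[see Corollary~\ref{c:tangent}]\label{t:intro}
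Let $\M$ be a combinatorial symmetric monoidal model category, $\P$ an admissible colored operad in $\M$ and $A$ a $\P$-algebra. Suppose that the enveloping operad $\P^A$ is $\Sigma$-cofibrant, as is the case when $\P$ is $\Sigma$-cofibrant and $A$ is cofibrant. Then the forgetful functor
$$ \big((\Alg_\P)_{A//A}\big)_\infty \lrar \big((\Mod^\P_A)_{A//A}\big)_\infty $$
induces an equivalence on commutative monoid objects and on spectrum objects. In particular, the free-forgetful adjunction
$$ \T_A\Mod^\P_A \rightleftarrows \T_A\Alg_\P $$
is a Quillen equivalence whenever these two model categories exist.
\end{thm}

\begin{rem}
The main theorem of~\cite{HNP19a} (Theorem 1.0.1, stated precisely as Corollary 4.2.1) is the last assertion. It is proved there under the further assumptions that $\M$ is differentiable and left proper, and that $\M$ is right proper or $A$ is fibrant. Here left properness serves only as a sufficient condition for a model structure to exist (Remark~\ref{r:hyp}), and the other assumptions play no role.
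\end{rem}

As in~\cite{HNP19a}, the enveloping operad reduces the theorem to the case where $A$ is initial, and bar resolutions reduce it to a calculation with free algebras. We do this calculation with finite pointed sets instead of spectra. Let $B$ be the free augmented algebra on $X \lrar A$, and consider the $\Gamma$-object $I_+ \mapsto \coprod_I B$. The proof rests on two observations:
\begin{enumerate}[(1)]
\item The algebra $\coprod_I B$ is made of operations whose inputs lie in $X$ and carry labels in $I$. A pointed map changes the labels, and an input whose label goes to the base point is absorbed using $X \lrar A$. This says that the underlying $\Gamma$-object of modules is \textbf{left} Kan extended from a diagram $V$ on the inert maps, where $V(S_+)$ records the operations with input set $S$.
\item The Segal condition says that a commutative monoid, restricted to the inert maps, is \textbf{right} Kan extended from the single object $1_+$.
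\end{enumerate}
Maps from our $\Gamma$-object to a commutative monoid therefore depend only on $V(1_+)$, which is the free module on $X$. The rest of the argument is formal.

These observations replace the skeletal filtration and its pushout-product description in~\cite[\S 3.2]{HNP19a}. They also replace the analysis of multi-reduced functors and of stable equivalences of pre-spectra in~\cite[\S 4.1]{HNP19a}. We use no result of that paper. The one homotopical theorem about operads that we quote is the classical cofibrancy statement recalled as Theorem~\ref{t:cof}. Its usual proof is an induction over cell attachments, and~\cite{HNP19a} quotes it as well, in addition to the filtration constructed there.

The closest alternative approach known to us is in later work of the same authors~\cite[\S 2]{HNP20}. They construct a square zero monoidal structure on the tangent bundle $\T\mathcal{V}$ of a presentable symmetric monoidal $\infty$-category, prove a Leibniz rule for it, and show that $\T\Alg_{\mathcal{O}}(\mathcal{V}) \simeq \Alg_{\mathcal{O}}(\T\mathcal{V})$. This also avoids filtrations and differentiability. However, it concerns $\infty$-operads $\mathcal{O}$ in spaces, and to reach Theorem~\ref{t:intro} from it one would still have to treat enriched operads and to identify the fibers in terms of modules. We need no monoidal structure on parameterized spectra.

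Several of our ingredients have a history. The use of $\Gamma$-objects goes back to Segal~\cite{Seg74}, and Schwede~\cite{Sch01} describes the stable homotopy theory of an algebraic theory through the $\Gamma$-space of its free algebras. Observation (1) is a form of May's construction of the monad of an operad by base point identifications~\cite{May72}. The two facts about inert maps in Lemma~\ref{l:kan} are standard, see for instance Chu--Haugseng~\cite{CH21}. Proposition~\ref{p:criterion} is modeled on Lurie's criterion for a monadic functor between differentiable $\infty$-categories to be an equivalence on stabilizations~\cite[\S 6.2.2]{Lur17}. The argument in the appendix is due to Pavlov--Scholbach and Harpaz--Nuiten--Prasma.

\subsection*{Conventions and notation}
We abbreviate ``symmetric monoidal'' to SM, and write $I \cdot X$ for a coproduct of copies of $X$ indexed by a set $I$. The $\infty$-category associated to a model category $\N$ is denoted $\N_\infty$. Quillen adjunctions induce adjunctions of $\infty$-categories~\cite[Proposition 1.5.1]{Hin16}. If $\N$ is combinatorial then $\N_\infty$ is presentable, homotopy colimits compute colimits in $\N_\infty$, and $(\N^{\mathcal{I}})_\infty \simeq \Fun(\mathcal{I},\N_\infty)$ for every small category $\mathcal{I}$~\cite[Propositions 1.3.4.22, 1.3.4.24, 1.3.4.25]{Lur17}.

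We will twice use the \textbf{bar resolution}~\cite[Proposition 4.7.3.14]{Lur17}: if a right adjoint between presentable $\infty$-categories is conservative and preserves geometric realizations, then every object of its domain is the realization of a simplicial object whose terms lie in the essential image of the left adjoint.

\section{Commutative monoids and spectrum objects}

In this section we recall the basic properties of $\Gamma$-objects. We then give a criterion for an adjunction to become an equivalence on commutative monoids and on spectra.

\subsection{$\Gamma$-objects}
Let $\Fin_*$ be the category of finite pointed sets $S_+ = S \amalg \{*\}$, and let $1_+$ be the one with two elements. A map $S_+ \lrar I_+$ is \textbf{inert} if every element of $I$ has exactly one preimage, and \textbf{active} if it carries $S$ into $I$. Every map is an inert map followed by an active one, uniquely up to unique isomorphism. We write $j: \Int \lrar \Fin_*$ for the inclusion of the subcategory of inert maps, $j_! \dashv j^*$ for left Kan extension and restriction, and $\Sigma_I$ for the groupoid of finite sets over $I$.

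Let $\C$ be a pointed presentable $\infty$-category. A \textbf{$\Gamma$-object} in $\C$ is a functor $Z: \Fin_* \lrar \C$. It is a \textbf{commutative monoid} if for every finite set $S$, including the empty one, the inert maps $S_+ \lrar 1_+$ induce an equivalence $Z(S_+) \simeq \prod_S Z(1_+)$. The full subcategory $\CMon(\C)$ of commutative monoids is presentable, and its inclusion has a left adjoint
$$ L: \Fun(\Fin_*,\C) \lrar \CMon(\C). $$
A map inverted by $L$ is a \textbf{local equivalence}. The forgetful functor $Z \mapsto Z(1_+)$ has a left adjoint $\Fr: \C \lrar \CMon(\C)$. Recall that an $\infty$-category is \textbf{semiadditive} if it is pointed and has finite coproducts and products, and these agree. We need two facts from~\cite[Proposition 2.3, Corollary 4.9]{GGN15}:
\begin{enumerate}[(a)]
\item $\CMon(\C)$ is semiadditive. If $\C$ is semiadditive, then the forgetful functor $\CMon(\C) \lrar \C$ is an equivalence.
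\item If $\mathcal{A}$ is presentable and semiadditive, then restriction along $\Fr$ is an equivalence from colimit preserving functors $\CMon(\C) \lrar \mathcal{A}$ to colimit preserving functors $\C \lrar \mathcal{A}$.
\end{enumerate}

Every $Y \in \C$ determines a $\Gamma$-object $\ell Y$, given by
$$ (\ell Y)(I_+) := \cof\big(\{*\} \cdot Y \lrar I_+ \cdot Y\big) \simeq \coprod_I Y. $$
The functor $\ell$ preserves colimits, and commutes with every colimit preserving functor between pointed presentable $\infty$-categories. For a cofibrant object of a pointed model category, it is computed by the same formula taken strictly.

\begin{lem}\label{l:kan}
Let $V: \Int \lrar \C$ be a diagram, $Y \in \C$ an object and $Z$ a commutative monoid in $\C$. Then the following natural maps are equivalences:
\begin{enumerate}[(1)]
\item $\colim_{(S \to I) \in \Sigma_I} V(S_+) \lrar (j_!V)(I_+)$, for every finite set $I$.
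\item $\Map(j_!V,Z) \simeq \Map(V,j^*Z) \lrar \Map(V(1_+),Z(1_+))$.
\item $\Map(\ell Y,Z) \lrar \Map(Y,Z(1_+))$. In particular $\Fr \simeq L\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The object $(j_!V)(I_+)$ is the colimit of $V$ over the comma category $j/I_+$. The active maps span a full subcategory $\Sigma_I \subseteq j/I_+$. The inert-active factorization provides a left adjoint to its inclusion, which is therefore cofinal. This proves (1).

The object $1_+$ has no nontrivial inert endomorphisms, and the inert maps $S_+ \lrar 1_+$ are indexed by $S$. The condition defining a commutative monoid thus says that $j^*Z$ is right Kan extended from $\{1_+\} \subseteq \Int$. This proves (2).

Finally, $\ell Y$ is the cofiber of $\Hom(\emptyset_+,-) \cdot Y \lrar \Hom(1_+,-) \cdot Y$. Since $Z(\emptyset_+)$ is a zero object, (3) follows from the Yoneda lemma.
\end{proof}

\subsection{A criterion for equivalence}
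We let $\Sp(\C) \subseteq \Fun(\NN \times \NN,\C)$ be the full subcategory of \textbf{$\Omega$-spectra}: the diagrams which are zero off the diagonal and whose diagonal squares are Cartesian. This is the usual stabilization of $\C$ (see~\cite[\S 3.3]{HNP19b}), and in particular it is stable. Limit preserving functors act levelwise on both $\CMon(-)$ and $\Sp(-)$.

\begin{pro}\label{p:criterion}
Let $F: \D \rightleftarrows \C: U$ be an adjunction between pointed presentable $\infty$-categories, such that $U$ is conservative and preserves geometric realizations. Suppose that the levelwise unit
\begin{equation}\label{e:unit}
\ell Y \lrar UF\ell Y \simeq U\ell FY
\end{equation}
is a local equivalence for every $Y \in \D$. Then $U$ induces equivalences
$$ \CMon(\C) \simeq \CMon(\D) \qquad\text{and}\qquad \Sp(\C) \simeq \Sp(\D). $$
\end{pro}
\begin{proof}
Since $U$ preserves commutative monoids, $F$ preserves local equivalences. The left adjoint $\overline{F}: \CMon(\D) \lrar \CMon(\C)$ of $\CMon(U)$ thus satisfies $\overline{F}L \simeq LF$, and hence $\overline{F}\Fr \simeq \Fr F$. We will construct an inverse to $\overline{F}$ from the functor
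$$ Q := LU\ell: \C \lrar \CMon(\D), $$
which preserves geometric realizations. The unit and counit of $F \dashv U$ give natural transformations
$$ \alpha: \Fr \simeq L\ell \lrar LUF\ell \simeq QF, \qquad \beta: \overline{F}Q \simeq LFU\ell \lrar L\ell \simeq \Fr. $$
By assumption $\alpha$ is an equivalence. A triangle identity gives $\beta_{FY} \circ \overline{F}(\alpha_Y) \simeq \id$, so $\beta$ is an equivalence on objects of the form $FY$. Its source and target preserve geometric realizations, so the bar resolution shows that $\beta$ is an equivalence everywhere.

Next, the map $\coprod_i Q(B_i) \lrar Q(\coprod_i B_i)$ is an equivalence when all the $B_i$ lie in the image of $F$, because $F$ and $QF \simeq \Fr$ preserve coproducts. Taking bar resolutions of all the $B_i$ at once shows that it is always an equivalence. Hence $Q$ preserves coproducts and geometric realizations, and so all colimits.

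By (a) and (b) we have $Q \simeq \overline{Q}\Fr$ for some colimit preserving functor $\overline{Q}: \CMon(\C) \lrar \CMon(\D)$. Then
$$ \overline{Q}\,\overline{F}\Fr \simeq QF \simeq \Fr \qquad\text{and}\qquad \overline{F}\,\overline{Q}\Fr \simeq \overline{F}Q \simeq \Fr. $$
Applying (b) again, $\overline{Q}$ is inverse to $\overline{F}$. So $\CMon(U)$ is an equivalence.

Finally, $\Sp(\CMon(\C))$ and $\CMon(\Sp(\C))$ are the same full subcategory of $\Fun(\NN \times \NN \times \Fin_*,\C)$. Since $\Sp(\C)$ is semiadditive, (a) shows that the forgetful functor $\Sp(\CMon(\C)) \lrar \Sp(\C)$ is an equivalence. The same holds for $\D$, compatibly with $U$, so $\Sp(U)$ is an equivalence too.
\end{proof}

\section{Algebras over colored operads}

In this section we fix our notation for operads and carry out the calculation on which the proof rests. Throughout, $\M$ is a combinatorial SM model category.

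\subsection{Preliminaries}\label{ss:prelim}
Let $\P$ be a $W$-colored symmetric operad in $\M$. For a finite set $S$, a map $c: S \lrar W$ and a color $w$, we write $\P(c;w)$ for the object of operations with inputs $c$ and output $w$. The operad is \textbf{$\Sigma$-cofibrant} if every $\P(c;w)$ is projectively cofibrant as an object with an action of $\Aut(S,c)$. It is \textbf{admissible} if its category of algebras $\Alg_\P$ has a model structure whose weak equivalences and fibrations are created in $\M^W$. The free algebra on $X \in \M^W$ is denoted $\P \circ X$.

The nullary operations form the initial algebra $\P_0$, and $\Alg^\aug_\P := (\Alg_\P)_{/\P_0}$ is the pointed category of \textbf{augmented algebras}. The unary operations form an $\M$-enriched category $\P_1$, and we call enriched functors $\P_1 \lrar \M$ \textbf{$\P_1$-modules}. The operations of arity at most one form an operad $\P_{\leq 1}$, whose algebras are the $\P_1$-modules under $\P_0$.

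\begin{rem}\label{r:unary}
Suppose that $\P$ is $\Sigma$-cofibrant. Colimits of $\P_1$-modules are computed in $\M^W$, and $\P_1 \circ (-)$ preserves cofibrations and trivial cofibrations of $\M^W$, since the mapping objects of $\P_1$ are cofibrant. Hence $\P_1$-modules carry the transferred model structure, and their cofibrations are cofibrations in $\M^W$. It follows that the $\Sigma$-cofibrant operad $\P_{\leq 1}$ is admissible, and that the forgetful functor $\Alg^\aug_{\P_{\leq 1}} \lrar (\M^W)_{\P_0/}$ is left Quillen. As it also creates weak equivalences, it preserves and detects homotopy colimits.
\end{rem}

A $\P$-algebra $A$ has an \textbf{enveloping operad} $\P^A$, with $\P^A_0 = A$ and $\Alg_{\P^A} \simeq (\Alg_\P)_{A/}$ over $\M^W$ (see~\cite[\S 1]{BM09}, \cite[\S 4]{PS18}). By definition, $\Mod^\P_A$ is the category of $\P^A_1$-modules. We will use the following classical result. It is~\cite[Proposition 2.3]{BM09}; for the colored case see~\cite[\S\S 5--6]{WY18}.

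\begin{thm}\label{t:cof}
Let $\P$ be an admissible $\Sigma$-cofibrant $W$-colored operad in a combinatorial SM model category $\N$, and let $A$ be a cofibrant $\P$-algebra. Then $\P^A$ is $\Sigma$-cofibrant. In particular, $A = \P^A_0$ is cofibrant in $\N^W$.
\end{thm}

It has a well-known consequence, whose short proof we include in Appendix~\ref{a:real}.

\begin{pro}\label{p:real}
If $\P$ is admissible and $\Sigma$-cofibrant, then the forgetful functor $(\Alg_\P)_\infty \lrar (\M^W)_\infty$ preserves geometric realizations.
\end{pro}

\subsection{The $\Gamma$-object of a free algebra}\label{ss:free}
Let $\P$ be admissible and $\Sigma$-cofibrant, and put $A := \P_0$. The inclusion $\P_{\leq 1} \lrar \P$ induces a Quillen adjunction on augmented algebras, and hence an adjunction of pointed presentable $\infty$-categories
\begin{equation}\label{e:adj}
F: \D := (\Alg^\aug_{\P_{\leq 1}})_\infty \rightleftarrows (\Alg^\aug_\P)_\infty =: \C :U.
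\end{equation}
Fix a map $\varepsilon: X \lrar A$ in $\M^W$ with $X$ cofibrant. It generates cofibrant augmented algebras
$$ Y := \P_{\leq 1} \circ X = A \amalg (\P_1 \circ X) \qquad\text{and}\qquad B := \P \circ X, $$
and $B$ represents $FY$. Our goal is to describe the $\Gamma$-object $U\ell B$, which is represented by $I_+ \mapsto \P \circ (I \cdot X)$.

\begin{cons}\label{c:V}
For a finite set $S$, let $T_S$ be the $\P_1$-module
$$ T_S(w) := \coprod_{c: S \to W} \P(c;w) \otimes \bigotimes_{s \in S} X(c(s)), $$
on which $\P_1$ acts through the output. Thus $T_\emptyset = A$ and $T_{\{1\}} = \P_1 \circ X$. For $S' \subseteq S$ there is a map $T_S \lrar T_{S'}$ which applies $\varepsilon$ to the factors indexed by $S \setminus S'$ and composes the resulting nullary operations into $\P(c;w)$. By the associativity and equivariance of $\P$, these maps make $S_+ \mapsto T_S$ a functor from $\Int$ to $\P_1$-modules over $A$. We define $V: \Int \lrar \Alg^\aug_{\P_{\leq 1}}$ by
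$$ V(\emptyset_+) := A, \qquad V(S_+) := A \amalg T_S \quad\text{for } S \neq \emptyset. $$
The transition maps are the identity on $A$ and the maps $T_S \lrar T_{S'}$ on the second summand. Note that $V(1_+) = Y$.
\end{cons}

\begin{pro}\label{p:free}
There is a map $\theta: V \lrar j^*U\ell B$, given at $1_+$ by the unit $Y \lrar UB$, whose adjoint $j_!V \lrar U\ell B$ is an equivalence of $\Gamma$-objects in $\D$.
\end{pro}
\begin{proof}
Distributing tensor products over coproducts in the formula for a free algebra gives an isomorphism of $\P_1$-modules
\begin{equation}\label{e:free}
\P \circ (I \cdot X) \cong \colim_{(f: S \to I) \in \Sigma_I} T_S,
\end{equation}
where the colimit is the strict one. Let $\iota_f: T_S \lrar \P \circ (I \cdot X)$ be its structure maps. The one for $S = \emptyset$ is the inclusion $\iota_\emptyset$ of the initial algebra $A$.

A pointed map $g: I_+ \lrar J_+$ acts on $\ell B$ by the algebra map $g_*$ which sends the $i$-th copy of $X$ to the $g(i)$-th copy if $g(i) \neq *$, and to $A$ via $\varepsilon$ otherwise. Consequently
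\begin{equation}\label{e:action}
g_* \circ \iota_f = \iota_{gf|_{S'}} \circ (T_S \lrar T_{S'}), \qquad S' := \{s \in S \mid gf(s) \neq *\}.
\end{equation}
Define $\theta_S: V(S_+) \lrar \P \circ (S \cdot X)$ to be $\iota_\emptyset$ on $A$ and $\iota_{\id_S}$ on $T_S$. Formula~\eqref{e:action} for inert $g$ shows that $\theta$ is a natural map of augmented $\P_{\leq 1}$-algebras. At $1_+$ it is the unit.

By Lemma~\ref{l:kan}(1), it remains to show that for every $I$ the maps
$$ f_* \circ \theta_S: V(S_+) \lrar \P \circ (I \cdot X), \qquad (f: S \to I) \in \Sigma_I, $$
form a homotopy colimit cocone. By Remark~\ref{r:unary} we may check this in $(\M^W)_{A/}$. Formula~\eqref{e:action} shows that $f_* \circ \theta_S$ is $\iota_\emptyset$ on $A$ and $\iota_f$ on $T_S$, so by~\eqref{e:free} these maps form a strict colimit cocone in $(\M^W)_{A/}$. The functor $A \amalg (-): \M^W \lrar (\M^W)_{A/}$ is left Quillen. It therefore suffices to show that $T_S$ is projectively cofibrant as a diagram on the groupoid of nonempty finite sets over $I$.

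For each color $w$, this diagram is the left Kan extension, along the functor which forgets $c$, of
$$ (S,f,c) \mapsto \P(c;w) \otimes \bigotimes_{s \in S} X(c(s)). $$
The first factor is projectively cofibrant for the group $\Aut(S,c)$, and hence for its subgroup $\Aut(S,f,c)$. The second factor is cofibrant in $\M$. Projectively cofibrant objects with a group action are preserved by tensoring with an equivariant object which is cofibrant in $\M$, as one sees on generating cofibrations. Since left Kan extension preserves projective cofibrancy, the proof is complete.
\end{proof}

\section{Stabilization of operadic algebras}

In this section we assemble the proof. We treat augmented algebras in \S\ref{ss:comp} and pass to an arbitrary algebra in \S\ref{ss:tangent}.

Let us first recall the model for spectra used in~\cite{HNP19a}. For a pointed combinatorial model category $\N$, the \textbf{stable model structure} $\Sp(\N)$ is the left Bousfield localization of the projective model structure on $\N^{\NN \times \NN}$ whose fibrant objects are the levelwise fibrant $\Omega$-spectra, if such a localization exists. It does exist when $\N$ is left proper~\cite[Corollary 2.1.7]{HNP19b}. For $\N$ not necessarily pointed, the \textbf{tangent model category} at $A \in \N$ is $\T_A\N := \Sp(\N_{A//A})$.

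\subsection{The comparison for augmented algebras}\label{ss:comp}
The following statement contains~\cite[Theorem 4.1.1]{HNP19a}.

\begin{thm}\label{t:comp}
Let $\P$ be an admissible $\Sigma$-cofibrant colored operad in a combinatorial SM model category $\M$. Then the forgetful functor $U$ of~\eqref{e:adj} induces equivalences on commutative monoid objects and on spectrum objects. If both stable model structures exist, then
$$ \Sp(\Alg^\aug_{\P_{\leq 1}}) \rightleftarrows \Sp(\Alg^\aug_\P) $$
is a Quillen equivalence.
\end{thm}
\begin{proof}
We verify the hypotheses of Proposition~\ref{p:criterion}. Put $A := \P_0$ and consider the forgetful functors
$$ \C \overset{U}{\lrar} \D \lrar \E := \big((\M^W)_{/A}\big)_\infty \lrar (\M^W)_\infty. $$
They are conservative, since they come from functors which create weak equivalences. The forgetful functor out of a slice model category is left Quillen. Combining this with Proposition~\ref{p:real} for $\P$ and $\P_{\leq 1}$, we see that the functors from $\C$, $\D$ and $\E$ to $(\M^W)_\infty$ preserve geometric realizations. By conservativity, so do $U$ and $\D \lrar \E$.

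It remains to show that $\ell Y \lrar U\ell FY$ is a local equivalence for every $Y \in \D$. Both sides preserve geometric realizations in $Y$, and local equivalences are closed under colimits. By the bar resolution for $\D \lrar \E$, we may assume that $Y = \P_{\leq 1} \circ X$ with $X \lrar A$ as in \S\ref{ss:free}. For $Z \in \CMon(\D)$, consider the maps
$$ \Map(U\ell FY,Z) \lrar \Map(\ell Y,Z) \lrar \Map(Y,Z(1_+)). $$
The second is an equivalence by Lemma~\ref{l:kan}(3). The composite is evaluation at $1_+$ followed by restriction along the unit $Y \lrar UFY$. Proposition~\ref{p:free} identifies it with the map $\Map(j_!V,Z) \lrar \Map(V(1_+),Z(1_+))$, which is an equivalence by Lemma~\ref{l:kan}(2). Hence the first map is an equivalence, as required.

For the last assertion, note that the levelwise forgetful functor preserves levelwise fibrant $\Omega$-spectra, so the levelwise Quillen adjunction descends to the localizations. Whenever $\Sp(\N)$ exists, its $\infty$-category is the full subcategory of $(\N^{\NN \times \NN})_\infty \simeq \Fun(\NN \times \NN,\N_\infty)$ spanned by the $\Omega$-spectra, that is, $\Sp(\N_\infty)$. The right derived functor of our Quillen adjunction is therefore $\Sp(U)$, which we have shown to be an equivalence.
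\end{proof}

\subsection{Algebras and modules}\label{ss:tangent}
We can now deduce Theorem~\ref{t:intro}.

\begin{cor}\label{c:tangent}
Let $\P$ be an admissible colored operad in a combinatorial SM model category $\M$, and let $A$ be a $\P$-algebra. Assume one of the following:
\begin{enumerate}[(1)]
\item $\P^A$ is $\Sigma$-cofibrant.
\item $\P$ is $\Sigma$-cofibrant and $A$ is cofibrant.
\end{enumerate}
Then the forgetful functor $((\Alg_\P)_{A//A})_\infty \lrar ((\Mod^\P_A)_{A//A})_\infty$ induces equivalences on commutative monoid objects and on spectrum objects. If both tangent model categories exist, it induces a right Quillen equivalence
$$ \T_A\Alg_\P \lrar \T_A\Mod^\P_A. $$
\end{cor}
\begin{proof}
By Theorem~\ref{t:cof}, (2) implies (1). The operad $\P^A$ is admissible, since the coslice model structure on $(\Alg_\P)_{A/}$ has its weak equivalences and fibrations created in $\M^W$. As $\P^A_0 = A$, we have identifications of model categories
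$$ \Alg^\aug_{\P^A} \simeq (\Alg_\P)_{A//A} \qquad\text{and}\qquad \Alg^\aug_{\P^A_{\leq 1}} \simeq (\Mod^\P_A)_{A//A}. $$
Now apply Theorem~\ref{t:comp} to $\P^A$.
\end{proof}

\begin{rem}\label{r:hyp}
Both tangent model categories exist under the hypotheses of~\cite[Corollary 4.2.1]{HNP19a}. There $\M$ is left proper. By Remark~\ref{r:unary}, the functor $\Mod^\P_A \lrar \M^W$ preserves cofibrations and pushouts and creates weak equivalences, so $\Mod^\P_A$ is left proper. Left properness passes to slices and coslices, and hence $\T_A\Mod^\P_A$ exists. As for $\T_A\Alg_\P$, it is assumed there either that it exists or that $\Alg_\P$ is left proper. In the same way, both stable model structures exist under the hypotheses of~\cite[Theorem 4.1.1]{HNP19a}.
\end{rem}

\begin{rem}
When the model structures do not exist, \cite{HNP19a} works with the relative category of $\Omega$-spectra in $\N^{\NN \times \NN}$ and levelwise weak equivalences. This is a full subcategory closed under weak equivalences, so its localization is $\Sp(\N_\infty)$. Our statements about spectrum objects therefore include that variant. The descriptions by twisted modules and the version for $\infty$-operads are deduced from these comparison results in~\cite[\S\S 4.2--4.3]{HNP19a}, and we do not repeat those deductions.
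\end{rem}

\appendix
\section{Geometric realizations of algebras}\label{a:real}

Here we derive Proposition~\ref{p:real} from Theorem~\ref{t:cof}. The argument is that of~\cite[Proposition 7.9]{PS18} and~\cite[Appendix A]{HNP19a}, specialized to simplicial objects.

\begin{proof}[Proof of Proposition~\ref{p:real}]
Let $\J$ be the full subcategory of posets spanned by the finite products $[n_1] \times \dots \times [n_k]$. It has finite products and contains $\Delta$ as a full subcategory. For $p \in \J$, the category $\Delta_{/p}$ is the category of simplices of the nerve of $p$, which is contractible. So $\Delta^\op \lrar \J^\op$ is cofinal. It is also fully faithful, so every simplicial object extends to $\J^\op$. It thus suffices to show that the forgetful functor preserves the homotopy colimit of every projectively cofibrant diagram $B: \J^\op \lrar \Alg_\P$.

Give $\N := \M^{\J^\op}$ the projective model structure and the levelwise tensor product. Its generating (trivial) cofibrations are the maps $h_p \cdot u$, where $h_p = \Hom_\J(-,p)$ and $u$ is a generating (trivial) cofibration of $\M$. The pushout-product axiom holds because
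$$ (h_p \cdot u) \mathbin{\Box} (h_q \cdot v) \cong h_{p \times q} \cdot (u \mathbin{\Box} v). $$
The constant diagram functor is $h_{[0]} \cdot (-)$, so it is left Quillen. Hence $\N$ inherits the unit axiom, and $\P$ is $\Sigma$-cofibrant as a constant operad in $\N$. It is also admissible in $\N$: the projective model structure on $(\Alg_\P)^{\J^\op} = \Alg_\P(\N)$ is the transferred one.

By Theorem~\ref{t:cof}, the diagram in $\M^W$ underlying $B$ is projectively cofibrant. Strict colimits therefore compute the homotopy colimits of both $B$ and its underlying diagram. Since $\J^\op$ has finite coproducts it is sifted, and the forgetful functor preserves strict sifted colimits. The result follows.
\end{proof}

\end{document}
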